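# Controlled cluster and local-density approximations for trapped hardcore bosons in two- and three-dimensional lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove error bounds for approximations to the ground state of hardcore lattice bosons in an external potential. The bounds hold at every filling and require no energy gap. We first show that the interaction energy of two local changes of the Hamiltonian is bounded, up to a squared logarithm, by the electrical capacity between them. As a result, an expansion in clusters of linear size $\ell$ gives the energy per site in any bounded potential with error $O(\ln^2\ell/\ell^2)$. We then turn to the local density approximation. In a harmonic trap of size $\xi$ in $d=2,3$ dimensions, its error in the total energy is at most $\xi^{d-1+o(1)}$, with or without a Mott core. We also obtain bounds for the equation of state, the kinetic energy, and smoothed local densities.

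## I. Introduction

Bosonic atoms in optical lattices realize the superfluid-to-Mott-insulator transition [1,2], and their density profiles can be imaged directly [3]. Because the atoms are trapped, comparing such images with theory requires solving an inhomogeneous, strongly correlated problem.

Hen and Rigol [4] studied this problem for hardcore bosons. They found that the spin-wave-corrected Gutzwiller approximation agrees closely with quantum Monte Carlo (QMC) data in a trap, extending work on uniform systems (see Ref. [5]). They also tested a cluster mean-field method and the local density approximation (LDA), and found that the latter deteriorates near the superfluid boundaries. The evidence for all these schemes is numerical, and none comes with an error bound.

Related rigorous results concern limiting regimes. The Gutzwiller energy is exact at infinite coordination number [6], and the dilute gas is governed by the lattice scattering length [7]. The LDA is exact to leading order in slowly varying potentials [8], and there are quantitative versions for continuum density functionals [9].

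The standard way to justify the LDA is to cut the system into independent cells. For cells of side $\ell$ in a trap of size $\xi$, this costs $O(1/\ell+\ell/\xi)$ per site, so the total error is at best $O(\xi^{d-1/2})$. General locality theorems do better but assume a gap [10], which the superfluid lacks. A symmetry-breaking field opens a gap [11], at the price of changing the model.

Here we prove a gapless locality bound and use it to control both global and local quantities. It lowers the cluster error from $1/\ell$ to $\ln^2\ell/\ell^2$ per site and the LDA error from $\xi^{d-1/2}$ to $\xi^{d-1+o(1)}$. We know of no earlier bounds of these orders for this model at general filling.

Several ingredients are known. Matching representations of the model appear in Refs. [12,13], and Ref. [12] gives a randomized polynomial-time algorithm for its energy. The sign inequality for matchings is due to Heilmann and Lieb [14], and related inequalities hold for classical rotators [15]. The phase twist is that of Mermin and Wagner [16]. Our cluster formula is a block version of the rectangle expansion [17], which has been used numerically for inhomogeneous systems [18]. The new steps are the capacity bound and the multiscale argument leading from it to the LDA.

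Section II defines the model. Section III proves the locality bound and the cluster expansion. Homogeneous systems are treated in Sec. IV and trapped ones in Sec. V. Section VI summarizes the results and their limits.

## II. Model

On a finite graph $\Lambda$ of degree at most $2d$, we consider

$$
\hat H=-\sum_{\langle ij\rangle}t_{ij}\left(\hat a_i^\dagger\hat a_j+\hat a_j^\dagger\hat a_i\right)-\sum_i\mu_i\hat n_i ,\qquad \hat a_i^2=0. \tag{1}
$$

The physical case has $\Lambda\subset\mathbb Z^d$ and $t_{ij}=t=1$, but we allow $0\le t_{ij}\le2$ in intermediate steps. The harmonic trap is $\mu_i=\mu-|\mathbf r_i|^2/\xi^2$, with $\xi=(V/t)^{-1/2}$ for curvature $V$.

We write $E$ for the lowest eigenvalue over all particle numbers. For a region $R$, $E_R$ is the same quantity with $\hat H$ restricted to $R$, and $E_\emptyset=0$. Distances are measured in the maximum norm. A function $v$ has *slope* $F$ if $|v_i-v_j|\le F|i-j|$.

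The constants $C$, and those in $O(\cdot)$, depend only on $d$ and on a bound $M\ge2$ for $|\mu_i|$ in the region concerned. For $r\ge2$, we write $\Theta(r)$ for a factor $\exp(C\sqrt{\ln r})$, which grows more slowly than any power of $r$.

The energy is concave in the parameters. Adding $v_i$ to the potential changes it by at most $\sum_i|v_i|$, and deleting a bond changes it by at most $t_{ij}$. Tiling therefore shows that the energy per site $e(\mu)$ of the uniform system exists, and that

$$
E_Q(\mu)=|Q|\,e(\mu)+O(r^{d-1}) \tag{2}
$$

for any box $Q$ with sides at most $2r$.

The uniform equation of state $\rho(\mu)=-e'(\mu)$, defined by the right derivative, is nondecreasing and lies in $[0,1]$. Since $\hat a_i^\dagger\hat a_j+\hat a_j^\dagger\hat a_i\le\hat n_i+\hat n_j$, a region with unit hopping and $\mu_i\le-2d$ has $E_R=0$.

## III. Locality of the ground-state energy

Let $A$ and $B$ be disjoint sets of sites. Let $\partial A$ be the set of sites of $A$ with a neighbor outside $A$, and define $\partial B$ likewise. The capacity between the sets is

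$$
\mathcal C(A,B)=\min\Big\{\sum_{\langle ij\rangle}(\theta_i-\theta_j)^2:\ \theta=0\text{ on }A,\ \theta=1\text{ on }B\Big\}.
$$

Consider four Hamiltonians $\hat H_{\sigma\tau}$ of the form (1), with $\sigma,\tau\in\{0,1\}$. The potentials in $A$, and the hoppings with both ends in $A$, depend only on $\sigma$. Those in $B$ depend only on $\tau$. All other parameters are common to the four.

**Theorem 1.** *Suppose that $|\mu_i|\le M$ on $\partial A\cup\partial B$. Then, for $0<\epsilon\le1$,*

$$
|E_{00}-E_{01}-E_{10}+E_{11}|\le32\,\mathcal C(A,B)\ln^2\frac M\epsilon+C\epsilon\,(|\partial A|+|\partial B|). \tag{3}
$$

The proof couples $\partial A$ and $\partial B$ to particle sources, which isolate the two regions when they are strong. The mixed response to the source amplitudes is bounded by the mixed response to their phases, and the latter is bounded by the capacity.

### A. Sign inequalities

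We work first at a finite inverse temperature and define

$$
\hat H(g,g')=\hat H-\sum_i\left(g_i\hat a_i^\dagger+g_i'\hat a_i\right),\qquad G=\beta^{-1}\ln{\rm Tr}\,e^{-\beta\hat H(g,g')}.
$$

For nonnegative sources and $i\ne j$, we claim that

$$
\partial_{g_i}\partial_{g_j}G\le0,\qquad \partial_{g_i'}\partial_{g_j'}G\le0,\qquad \partial_{g_i}\partial_{g_j'}G\ge0. \tag{4}
$$

To see this, divide $\beta$ into $m$ steps of length $\delta$. For each site $i$ and each $k\in\mathbb Z_m$, introduce two vertices $(i,k,{\rm in})$ and $(i,k,{\rm out})$, and assign weights as follows.

- The edge joining these two vertices has weight $1$.
- The edge from $(i,k,{\rm out})$ to $(i,k+1,{\rm in})$ has weight $1+\delta\mu_i$.
- The edge from $(i,k,{\rm out})$ to $(j,k+1,{\rm in})$ has weight $\delta t_{ij}$ when $j$ is a neighbor of $i$.
- An unmatched "in" vertex has weight $\delta g_i$, and an unmatched "out" vertex has weight $\delta g_i'$.

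This graph $\mathcal G$ is bipartite, and its weights are nonnegative for small $\delta$. Let $Z_m$ be the total weight of all its matchings.

Call site $i$ occupied at step $k$ if the edge joining its two vertices is not used. Then $Z_m={\rm Tr}\,\mathcal T^m$, where $\langle S'|\mathcal T|S\rangle$ sums over partial matchings between consecutive occupied sets $S$ and $S'$. To first order in $\delta$, these contain one potential term, one hop, one creation, or one annihilation. Thus $\mathcal T=1-\delta\hat H(g,g')+O(\delta^2)$. It follows that $Z_m\to e^{\beta G}$ locally uniformly in complex $g,g'$, so the derivatives also converge.

We now recall the argument of Ref. [14]. Let $\partial_x$ denote the derivative with respect to the weight of the unmatched vertex $x$. For $x\ne y$, the product $Z_m\partial_x\partial_yZ_m$ sums over pairs of matchings of $(\mathcal G,\mathcal G-x-y)$. The product $\partial_xZ_m\,\partial_yZ_m$ sums over pairs of matchings of $(\mathcal G-x,\mathcal G-y)$.

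Superimpose the two matchings of a pair and follow the alternating path from $x$, which may have length zero. If the path does not end at $y$, exchange the two matchings along it and move $x$ to the other graph. This is a weight-preserving bijection between such pairs in the two sums.

The remaining pairs contain a path from $x$ to $y$, of odd length in the first sum and of even length in the second. Since $\mathcal G$ is bipartite, $\partial_x\partial_y\ln Z_m$ is nonpositive for vertices of the same type and nonnegative for vertices of opposite types. Summing over the time labels and letting $m\to\infty$ gives Eq. (4).

### B. Phase twist

Write $g_i=h_ie^{\alpha_i+{\rm i}\varphi_i}$ and $g_i'=h_ie^{\alpha_i-{\rm i}\varphi_i}$, with $h_i\ge0$. At $\varphi=0$ and for $i\ne j$, define $c_{ij}=\partial_{\varphi_i}\partial_{\varphi_j}G$.

Both $c_{ij}$ and $\partial_{\alpha_i}\partial_{\alpha_j}G$ are sums of the four mixed source derivatives multiplied by $g_ig_j$. In $c_{ij}$, the first two derivatives in Eq. (4) enter with a minus sign, so all four terms are nonnegative. Hence

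$$
|\partial_{\alpha_i}\partial_{\alpha_j}G|\le c_{ij}. \tag{5}
$$

A common shift of all phases leaves $G$ unchanged, so the rows of its Hessian in $\varphi$ sum to zero. Also, $G$ is even in $\varphi$. Along $\varphi=s\theta$ we therefore have

$$
G(s\theta)-G(0)=-\frac{s^2}{2}\sum_{i<j}c_{ij}(\theta_i-\theta_j)^2+o(s^2).
$$

A gauge transformation moves these phases from the sources to the hopping terms. The untwisted Hamiltonian is real, so its mean currents vanish. The Peierls–Bogoliubov inequality then gives

$$
G(s\theta)-G(0)\ge-\sum_{\langle ij\rangle}t_{ij}\left[1-\cos s(\theta_i-\theta_j)\right]\langle\hat a_i^\dagger\hat a_j+\hat a_j^\dagger\hat a_i\rangle .
$$

The expectation values are at most $1$. Comparing the terms of order $s^2$, we find

$$
\sum_{i<j}c_{ij}(\theta_i-\theta_j)^2\le\sum_{\langle ij\rangle}t_{ij}(\theta_i-\theta_j)^2. \tag{6}
$$

Now place real sources $h_A$ on $\partial A$ and $h_B$ on $\partial B$, and choose the $\theta$ that defines the capacity. Equations (5) and (6) give

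$$
\left|\frac{\partial^2G}{\partial\ln h_A\,\partial\ln h_B}\right|\le2\,\mathcal C(A,B). \tag{7}
$$

### C. Pinning

For $S\subseteq\partial A\cup\partial B$, let $\hat H^S$ be obtained by replacing $\hat a_i$, $\hat a_i^\dagger$, and $\hat n_i$ by $1/2$ on $S$. This pins those sites in the state $(|0\rangle+|1\rangle)/\sqrt2$, whose projector we call $\Pi_i$. Let $E^S$ be the ground-state energy of $\hat H^S$, and let $E(h)$ be that of $\hat H$ with a real source $h$ on $S$. Then

$$
E^S-2(2d+1)^2\frac{M^2|S|}{h}\le E(h)+h|S|\le E^S. \tag{8}
$$

The upper bound is variational. For the lower bound, let $W$ be a site or bond term touching $S$, so that $\|W\|\le M$. Let $\bar W$ be its pinned version, and let $\Pi$ be the product of the $\Pi_i$ over its sites in $S$. Since $\Pi(W-\bar W)\Pi=0$, in any state and for any $\zeta>0$,

$$
|\langle W-\bar W\rangle|\le4M\langle1-\Pi\rangle^{1/2}\le\zeta+\frac{4M^2}{\zeta}\sum_i\langle1-\Pi_i\rangle ,
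$$

where the sum runs over the same sites.

The source term at site $i$ equals $-h+2h(1-\Pi_i)$, and each site belongs to at most $2d+1$ terms. With $\zeta=2(2d+1)M^2/h$, the source absorbs all the terms $\langle1-\Pi_i\rangle$. This proves Eq. (8).

Integrate Eq. (7) over $\epsilon\le h_A,h_B\le M^2/\epsilon$ and let $\beta\to\infty$. At the four corners, remove the weak sources at a cost of $\epsilon$ per site, and apply Eq. (8) to the strong ones. The terms $h|S|$ cancel, leaving

$$
\left|E-E^{\partial A}-E^{\partial B}+E^{\partial A\cup\partial B}\right|\le8\,\mathcal C(A,B)\ln^2\frac M\epsilon+C\epsilon\,(|\partial A|+|\partial B|).
$$

Apply this to each $\hat H_{\sigma\tau}$. Pinning either boundary disconnects the part depending on $\sigma$ from the part depending on $\tau$. Each pinned energy is thus a function of $\sigma$ plus a function of $\tau$, and drops out of the alternating sum. This proves Theorem 1. ∎

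### D. Cluster expansion

Let $R$ be a box with cross section $\mathcal A$ normal to the $x_1$ axis, and let $b-a=\ell\ge2$. Take $A=\{x_1\le a\}$ and $B=\{x_1\ge b-1\}$. Let $\sigma$ cut the bonds between the layers $a-1$ and $a$, and let $\tau$ cut those between $b-1$ and $b$.

A linear $\theta$ gives $\mathcal C\le\mathcal A/(\ell-1)$. With $\epsilon=1/\ell$, Theorem 1 becomes

$$
E_R-E_{R\cap\{x_1<b\}}=E_{R\cap\{x_1\ge a\}}-E_{R\cap\{a\le x_1<b\}}+O\!\left(\frac{\mathcal A\ln^2\ell}{\ell}\right). \tag{9}
$$

Now divide a box $\Lambda=\prod_{p=1}^d[0,L_p)$ into cells $D_k=\Lambda\cap\prod_p[\ell k_p,\ell k_p+\ell)$. For each nonempty cell and each $\nu\in\{0,1\}^d$, define

$$
Q_{k\nu}=\Lambda\cap\prod_p\big[\ell(k_p-1),\,\ell(k_p+1-\nu_p)\big),\qquad \Phi_k=\sum_\nu(-1)^{|\nu|}E_{Q_{k\nu}}, \tag{10}
$$

where $|\nu|=\sum_p\nu_p$. The clusters $Q_{k\nu}$ have sides at most $2\ell$, and their indicator functions satisfy

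$$
\sum_\nu(-1)^{|\nu|}\mathbf 1_{Q_{k\nu}}=\mathbf 1_{D_k}. \tag{11}
$$

We call a cell *interior* if it has $\ell^d$ sites and all $k_p\ge1$.

**Theorem 2.** *For every potential with $|\mu_i|\le M$ and every $\ell\ge2$,*

$$
\Big|E_\Lambda-\sum_k\Phi_k\Big|\le C|\Lambda|\,\frac{\ln^2\ell}{\ell^2}. \tag{12}
$$

*Proof.* Apply Eq. (9) with $R=\Lambda\cap\{x_1<\ell(k_1+1)\}$, $a=\ell(k_1-1)$, and $b=\ell k_1$. There is no error for $k_1=0,1$. Summing over $k_1$ expresses $E_\Lambda$ as a signed sum of slab energies, with error $O(|\Lambda|\ln^2\ell/\ell^2)$. The slabs have total volume at most $3|\Lambda|$. Repeating the step in the other $d-1$ directions gives Eq. (12). ∎

Local observables can be bounded with a single cluster. Let $Q\subseteq\Lambda$ be a cube of side $2r$, with $r\ge4$, and let $Q'$ consist of its sites at distance at least $r/2$ from $\mathbb Z^d\setminus Q$. Let $\hat O$ be a sum of densities and bond hopping operators in $Q'$, with real coefficients of modulus at most $1$.

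Write $E_R[s]$ for the ground-state energy of $\hat H-s\hat O$ in $R$. In every ground state of $\Lambda$, and for $0<s\le1$,

$$
\frac{E_Q[-s]-E_Q[0]-\Delta_r}{s}\le\langle\hat O\rangle\le\frac{E_Q[0]-E_Q[s]+\Delta_r}{s},\qquad \Delta_r=Cr^{d-2}\ln^2r. \tag{13}
$$

Indeed, the variational principle gives these bounds with $\Lambda$ in place of $Q$ and without $\Delta_r$. To pass to $Q$, use Theorem 1 with $A=Q'$ and $\epsilon=1/r$. Take $B$ to be the outer layer of $Q$ together with $\Lambda\setminus Q$, so that $\mathcal C\le Cr^{d-2}$. Let $\sigma$ add $\mp s\hat O$ and let $\tau$ detach $Q$. No assumption on the potential outside $Q$ is needed.

## IV. Homogeneous case

For a uniform potential, all interior cells have the same value $\Phi(\mu)$. Letting $\Lambda$ grow in Eq. (12) gives

$$
\Phi(\mu)=\ell^de(\mu)+O(\ell^{d-2}\ln^2\ell). \tag{14}
$$

The same estimate controls the periodic systems from which the input to the LDA is usually obtained. Take a torus of side $L=2\ell$ and make two opposite cuts normal to one axis. Apply Theorem 1 with $A$ and $B$ equal to the pairs of layers adjoining the cuts.

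The periodic energy equals twice the difference between the open energies at lengths $2\ell$ and $\ell$, up to $O(\ell^{d-2}\ln^2\ell)$. Doing this in every direction gives $2^d\Phi(\mu)$. Hence, at every filling,

$$
\left|L^{-d}E_{\rm torus}-e(\mu)\right|\le C\,\frac{\ln^2L}{L^2}. \tag{15}
$$

The powers of $\ell$ in Eqs. (9) and (12) cannot be improved within the class (1). At $\mu=0$, an open chain with an even number $n$ of sites has the free-fermion energy

$$
E_n=1-\frac1{\sin[\pi/(2n+2)]}=1-\frac{2(n+1)}\pi-\frac\pi{12(n+1)}+O(n^{-3}).
$$

For even $\ell$, this gives $E_{3\ell}-2E_{2\ell}+E_\ell\sim-\pi/(36\ell)$ and $\Phi/\ell-e\sim\pi/(24\ell^2)$. Setting the transverse hoppings to zero produces the same behavior in any dimension.

## V. Trapped hardcore bosons in two and three dimensions

We do not assume that the compressibility is bounded. Instead, we use its version at finite resolution,

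$$
\kappa_r(\mu)=1+\sup_{\epsilon\ge1/r}\frac{\rho(\mu+\epsilon)-\rho(\mu-\epsilon)}{\epsilon}. \tag{16}
$$

This is nondecreasing in $r$. We will see that its average over the trap grows at most logarithmically.

### A. Response to a slowly varying potential

Fix $\mu$ and write $\rho=\rho(\mu)$. For an integer $r\ge1$, let $c(r)$ be the smallest number such that

$$
\Big|E_Q(\mu+u+v)-E_Q(\mu+u)+\rho\sum_{i\in Q}v_i\Big|\le c(r)\,Fr^d \tag{17}
$$

whenever the following conditions hold:

- $Q$ is a box with sides at most $2r$;
- $u$ is a constant with $|u|\le4/r$;
- $v$ has slope $F$, with $0<F\le r^{-2}$, and $|v_i|\le2Fr$.

Since $0\le\hat n_i\le1$, we have the trivial bound $c(r)\le2^{d+1}r$.

**Lemma.** *For $r\ge2$, $c(r)\le\Theta(r)\,\kappa_r(\mu)$.*

*Proof.* The expression inside the modulus in Eq. (17) is a concave function $w(v)$ with $w(0)=0$. For $0<\lambda\le1$, it obeys

$$
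\lambda w(v)\le w(\lambda v)\le-\lambda w(-v).
$$

It therefore suffices to treat $F=r^{-2}$.

Let $K\ge2$ be an integer, suppose that $r\ge2K$, and set $\ell=\lfloor r/K\rfloor$. Write $m=\mu+u$, and place a corner of $Q$ at the origin. Theorem 2, applied to $Q$ with each of the two potentials, gives

$$
E_Q(m+v)-E_Q(m)=\sum_k\left[\Phi_k(m+v)-\Phi_k(m)\right]+O(K^2r^{d-2}\ln^2r). \tag{18}
$$

There are at most $(3r/\ell)^d$ cells, of which at most $2d(3r/\ell)^{d-1}$ are not interior.

Let $v_k$ be the value of $v$ at the site $\ell k$. On each $Q_{k\nu}$ we have $|v-v_k|\le F\ell$, and also $|u+v_k|\le6/r\le4/\ell$. Thus Eq. (17) applies at scale $\ell$. Together with Eq. (11), it gives

$$
\Phi_k(m+v)-\Phi_k(m+v_k)=-\rho\sum_{i\in D_k}(v_i-v_k)+O\big(c(\ell)F\ell^d\big). \tag{19}
$$

It remains to remove the constant $v_k$. For an interior cell we use Eq. (14). Within $6/r$ of $\mu$, the density differs from $\rho$ by at most $6\kappa_r/r$. Since $|v_k|\le2/r$,

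$$
\Phi_k(m+v_k)-\Phi_k(m)=-\rho|D_k|v_k+O\big(\kappa_r\ell^d/r^2+\ell^{d-2}\ln^2\ell\big). \tag{20}
$$

For any other cell, we pass from $m$ to $m+v_k$ in $\lceil r/\ell\rceil$ equal constant steps, each of size at most $2F\ell$. Applying Eq. (17) at scale $\ell$ to every step gives

$$
\Phi_k(m+v_k)-\Phi_k(m)=-\rho|D_k|v_k+O\big((r/\ell)\,c(\ell)F\ell^d\big). \tag{21}
$$

The extra factor $r/\ell$ is compensated by the smaller number of these cells. Summing Eqs. (19)–(21) and dividing by $Fr^d=r^{d-2}$, we obtain

$$
c(r)\le\Gamma\,c(\lfloor r/K\rfloor)+C\left(K^2\ln^2r+\kappa_r\right), \tag{22}
$$

where $\Gamma\ge2$ depends only on $d$, and in particular not on $K$.

Iterate with $K$ fixed until the scale drops below $2K$, and then use the trivial bound. This takes $n\le\ln r/\ln K$ steps, so

$$
c(r)\le C\,\Gamma^nK^2\,\kappa_r\ln^2r.
$$

The choice $K=\lceil e^{\sqrt{\ln r}}\rceil$ proves the lemma. ∎

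### B. Equation of state and energies

We first consider a general potential of slope $F$ in a cube $\Lambda$ of side $L$, with $L^{-2}\le F\le1/4$. With $r=\lfloor F^{-1/2}\rfloor$, we claim that

$$
\Big|E_\Lambda-\sum_ie(\mu_i)\Big|\le\Theta(r)\,F\sum_i\kappa_r(\mu_i)+CL^{d-1}. \tag{23}
$$

Use Theorem 2 with $\ell=r$, and note that $F\le r^{-2}\le4F$. In an interior cell, let $m_k$ be the potential at the site $rk$. The lemma, Eq. (11), and Eq. (14) give

$$
\Phi_k=\sum_{i\in D_k}\big[e(m_k)-\rho(m_k)(\mu_i-m_k)\big]+O\big(\Theta(r)\kappa_r(m_k)Fr^d\big).
$$

For $i\in D_k$ we have $|\mu_i-m_k|\le1/r$. The bracket therefore equals $e(\mu_i)+O(\kappa_r(m_k)F)$. Doubling $\epsilon$ in Eq. (16) also shows that $\kappa_r(m_k)\le2\kappa_r(\mu_i)$.

For each of the $O((L/r)^{d-1})$ remaining cells, replace the potential by a constant and use Eq. (2). This gives $\Phi_k=\sum_{i\in D_k}e(\mu_i)+O(r^{d-1})$. Summing over all cells proves Eq. (23).

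We now specialize to the harmonic trap, with $|\mu|\le M$. We assume that the lattice contains the cube $\Lambda_0$ of half-width $\xi\sqrt{M+4d+1}$ centered on the trap. The LDA predictions for the scaled energy and for the characteristic density $\tilde\rho=\langle\hat N_b\rangle/\xi^d$, where $\hat N_b=\sum_i\hat n_i$, are

$$
\mathcal E(\mu)=\int e(\mu-|\mathbf x|^2)\,d^dx,\qquad \tilde\rho_{\rm LDA}(\mu)=\int\rho(\mu-|\mathbf x|^2)\,d^dx .
$$

**Theorem 3.** *For $d=2,3$ and large $\xi$, uniformly in $|\mu|\le M$,*

$$
\left|E-\xi^d\mathcal E(\mu)\right|\le\Theta(\xi)\,\xi^{d-1}. \tag{24}
$$

*In every ground state, the characteristic density and the hopping term $\hat H_{\rm kin}$ satisfy*

$$
\left|\tilde\rho-\tilde\rho_{\rm LDA}\right|+\left|\xi^{-d}\langle\hat H_{\rm kin}\rangle-\left(1+\tfrac d2\right)\mathcal E-\mu\tilde\rho_{\rm LDA}\right|\le\Theta(\xi)\,\xi^{-1/2}. \tag{25}
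$$

*Proof.* Detaching $\Lambda_0$ changes the energy by $O(\xi^{d-1})$. Outside $\Lambda_0$, both the energy and $e(\mu_i)$ vanish. Inside, the potential is bounded and has slope $F=C/\xi$, so Eq. (23) applies with $r$ of order $\sqrt\xi$.

For $d\ge2$, the volume of the ball $|\mathbf x|^2\le s$ is a Lipschitz function of $s$ on bounded intervals. Hence, for any $m$ and any $\epsilon\ge1/\xi$, at most $C\epsilon\xi^d$ sites of $\Lambda_0$ have $|\mu_i-m|\le\epsilon$. Integrating this count against the measure $d\rho(m)$, whose mass is at most $1$, gives

$$
\sum_{i\in\Lambda_0}\frac{\rho(\mu_i+\epsilon)-\rho(\mu_i-\epsilon)}\epsilon\le C\xi^d .
$$

The supremum in Eq. (16) is at most $1$ plus twice the sum over the dyadic values $\epsilon=2^j/r\le2$, $j\ge0$. Therefore

$$
\sum_{i\in\Lambda_0}\kappa_r(\mu_i)\le C\xi^d\ln r. \tag{26}
$$

Since $e$ is Lipschitz, replacing $\sum_ie(\mu_i)$ by an integral costs $O(\xi^{d-1})$. This proves Eq. (24).

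To obtain Eq. (25), let $\omega_d$ be the volume of the unit ball. Then

$$
-\mathcal E'(\mu)=\tilde\rho_{\rm LDA}(\mu)=\omega_d\int(\mu-m)_+^{d/2}\,d\rho(m),
$$

which is Lipschitz on bounded intervals for $d\ge2$. The variational principle gives, for $s>0$,

$$
\frac{E(\mu-s)-E(\mu)}s\le\langle\hat N_b\rangle\le\frac{E(\mu)-E(\mu+s)}s .
$$

The proof of Eq. (24) also applies at $\mu\pm s$ for $s\le1$. Thus $|\tilde\rho-\tilde\rho_{\rm LDA}|\le Cs+\Theta(\xi)/(s\xi)$, and we choose $s=\xi^{-1/2}$.

For the kinetic energy, vary $t$ near $1$ at fixed $\mu$ and $V$. After rescaling, Eq. (24) holds with the LDA energy $\xi^dt^{1+d/2}\mathcal E(\mu/t)$, whose derivative in $t$ is Lipschitz. The same difference quotients then give the second term of Eq. (25). ∎

The theorem includes both superfluid boundaries, as well as the value of $\mu$ at which the Mott core appears. By comparison, cutting into independent cells gives only $\xi^{-1/4}$ in Eq. (25).

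### C. Local densities

Let $Q$ and $Q'$ be as in Eq. (13), and let $\mu_*$ be the potential at any site of $Q$.

**Theorem 4.** *Suppose that the potential has slope $1/(2r^2)$ on $Q$. It may be arbitrary elsewhere. Let $f$ have slope $1/r$, satisfy $|f_i|\le1$, and vanish outside $Q'$. Then, in every ground state,*

$$
\Big|\sum_if_i\left[\langle\hat n_i\rangle-\rho(\mu_*)\right]\Big|\le\Theta(r)\,\kappa_r(\mu_*)\,r^{d-1}. \tag{27}
$$

*Proof.* Set $\hat O=\sum_if_i\hat n_i$, $v_i=\mu_i-\mu_*$, and $s=1/(2r)$. The three functions $v$ and $v\pm sf$ have slope $r^{-2}$ and modulus at most $2/r$ on $Q$. The lemma gives

$$
E_Q[\pm s]-E_Q[0]=\mp s\,\rho(\mu_*)\sum_if_i+O\big(\Theta(r)\kappa_r(\mu_*)r^{d-2}\big).
$$

Substituting this into Eq. (13) proves Eq. (27). ∎

For a pyramid-shaped $f$, the sum $\sum_if_i$ is of order $r^d$. The density smoothed over a distance $r$ therefore follows the uniform equation of state up to $\kappa_r\,r^{-1+o(1)}$.

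In the harmonic trap, $r$ can be taken of order $\sqrt\xi$. By Eq. (26), for any fixed $\eta>0$, the error is then at most $\xi^{-1/2+\eta}$ at all but a vanishing fraction of positions.

## VI. Summary and conclusions

We have shown that the ground-state energy of hardcore bosons is local in a quantitative sense, even in the superfluid. Two changes of the Hamiltonian interact by at most the capacity between them, up to logarithms.

This gives two approximations with proven errors for the systems of Ref. [4]. The cluster expansion applies to any bounded potential and has error $O(\ln^2\ell/\ell^2)$ per site. The LDA gives the energy of a harmonically trapped cloud up to $\xi^{d-1+o(1)}$, and its equation of state and kinetic energy per $\xi^d$ up to $\xi^{-1/2+o(1)}$. Smoothed local densities are controlled as well.

These results do not bound the error of the spin-wave approximation itself. Our constants are not optimized, so the bounds do not decide which scheme is best for the lattice sizes simulated in Ref. [4]. They also do not cover single-site densities or the momentum distribution. Finally, a formal gradient expansion suggests that the true LDA energy error in a harmonic trap is of order $\xi^{d-2}$, up to logarithms. We have not proved this.
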